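# A short proof of the Mori cone theorem for manifolds of K3$^{[n]}$ type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the Bayer–Hassett–Tschinkel description of the Mori cone of a projective manifold of K3$^{[n]}$ type. It uses neither stability conditions nor the theory of wall divisors and MBM classes. Given the Torelli theorem and Huybrechts' nefness criterion, it consists of two dimension counts and a connectedness argument.

## 1. Introduction

Fix $n\ge2$. Let $X$ be an irreducible holomorphic symplectic manifold deformation equivalent to the Hilbert scheme of $n$ points on a K3 surface. Markman [Ma, Cor. 9.5] attaches to $X$ a lattice $\widetilde\Lambda_X\cong U^4\oplus E_8(-1)^2$, compatibly with parallel transport. It contains a primitive vector $v$, defined up to sign, with
$$v^2=2n-2,\qquad v^\perp=H^2(X,\mathbb Z).$$
Here $H^2(X,\mathbb Z)$ carries the Beauville–Bogomolov form. Its Hodge structure is extended by giving $v$ type $(1,1)$. Integral classes of type $(1,1)$ are called *algebraic*.

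We identify $H_2(X,\mathbb Z)$ with the dual lattice of $H^2(X,\mathbb Z)$ inside $H^2(X,\mathbb Q)$. Orthogonal projection is then a surjection
$$\theta^\vee:\widetilde\Lambda_X\to H_2(X,\mathbb Z)$$
with kernel $\mathbb Zv$.

Suppose $X$ has an ample class $h$. The form on $N=H^2(X,\mathbb R)_{\rm alg}=H_2(X,\mathbb R)_{\rm alg}$ has signature $(1,\dim N-1)$. Hence numerical and homological equivalence of curves agree, and the *positive cone*
$$P=\{x\in N: x^2\ge0,\ (h,x)\ge0\}$$
is self-dual. The Mori cone $\overline{NE}(X)\subset N$ is the closed convex cone spanned by the classes of curves.

**Theorem** ([BHT, Thm. 1]). *The Mori cone of $(X,h)$ is generated by $P$ and*
$$W=\{\theta^\vee(a): a\in\widetilde\Lambda_{X,\rm alg},\ a^2\ge-2,\ |(a,v)|\le v^2/2,\ (h,\theta^\vee(a))>0\}.$$

We prove this with "generated" meaning finite nonnegative combinations, without taking a closure.

### Earlier proofs

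Bayer and Macrì [BM, Thm. 12.2] proved the theorem for moduli spaces of stable objects on K3 surfaces, by classifying walls for Bridgeland stability. Bayer, Hassett and Tschinkel [BHT] reduced the general case to that one, using the structure theory of symplectic contractions and the Weyl group action on the positive cone. Mongardi [Mo] gave an independent reduction.

Amerik and Verbitsky [AV2] avoided stability conditions for small $n$ by deforming to Hilbert schemes of non-algebraic K3 surfaces. Vikulova [Vi] extended their method to all $n$, and to Kummer type. Hers is the simplest earlier proof that I know. It classifies the monodromy orbits of monodromy birationally minimal (MBM) classes and then translates the list into Mukai vectors. It rests on the theory developed in [AV1]: the coisotropy and rational quotients of loci swept out by rational curves, the deformation invariance of MBM classes, and the chamber description of the Kähler cone.

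### What is new

The statement is not new. The contribution is a proof that needs neither wall-crossing nor MBM theory. Three short arguments replace them.

1. **Evaluation at two points (§3).** The pairs of points joined by a family of rational curves form an isotropic subset of $X\times X$. This gives the dimension bound of [AV1, Cor. 4.6] in the case we need, without studying the locus that the curves sweep out.
2. **Transporting only the property "contains a curve" (§4).** Unlike extremality, this property depends only on the period. We can therefore argue on the period domain, and never compare Kähler chambers or follow a curve through a birational map.
3. **One construction for all classes (§5).** A vector $a$ is realized by a pencil of degree $|(a,v)|+1$ on a rational curve of self-intersection $a^2$ in a K3 surface. One exact sequence shows that the resulting curve deforms. This also explains the two inequalities in the theorem: the curve on the surface must exist, and the pencil must have degree at most $n$.

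Several ideas are borrowed. Deforming a curve by a dimension count goes back to Ran [Ra]; see also [AV1]. Specializing curves by the proper mapping theorem is as in [BHT]. Testing on K3 surfaces without curves is from [AV2]. Pencils on normalizations of nodal curves were used in [CK, KLM], and [KLM] deduces from [BM] that they give all wall divisors up to isometry. The isotropy in §3 is an elementary case of Mumford's argument on rational equivalence [Mu]. No theorem from these papers is assumed below.

## 2. Standard results used

From now on, $X$ and $Y$ denote manifolds of K3$^{[n]}$ type, not necessarily projective. All curves are compact.

Fix a copy $(\widetilde\Lambda,v)$ of Markman's lattice and put $\Lambda=v^\perp$. A *marking* of $X$ is an isometry $\widetilde\Lambda_X\to\widetilde\Lambda$ taking $H^2(X,\mathbb Z)$ onto $\Lambda$. It identifies $H_2(X,\mathbb Z)$ with $\Lambda^\vee$. The *period* of a marked manifold is the image of $H^{2,0}(X)$ in the $21$-dimensional manifold
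$$\Omega=\{[\sigma]\in\mathbb P(\Lambda_{\mathbb C}):\sigma^2=0,\ (\sigma,\bar\sigma)>0\}.$$

**(A) Periods.** The period map identifies the base of the Kuranishi family of a marked manifold with an open subset of $\Omega$ [Be]. Every point of $\Omega$ is a period [H1, Thm. 8.1]. Marked manifolds with the same period are bimeromorphic. This last statement is Verbitsky's Torelli theorem [Ve] combined with Markman's monodromy results [Ma, §9].

**(B) Nefness.** On a projective $X$, a class in $P$ that is nonnegative on all rational curves is nef [H2, Prop. 3.2].

**(C) Lattices.** Any two primitive embeddings of a nondegenerate even lattice of rank two into $\widetilde\Lambda$ differ by an isometry of $\widetilde\Lambda$ [Ni, Thm. 1.14.4].

**(D) K3 surfaces.** Let $\ell$ be an even integer.

- If $\ell\le-4$, there is a K3 surface $S$ with $\operatorname{Pic}S=\mathbb ZL$ and $L^2=\ell$, by surjectivity of the period map. It contains no curves, since an irreducible curve has nonzero class of square at least $-2$.
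- If $\ell\ge-2$, there is a projective K3 surface containing an irreducible rational curve, with at worst nodes, whose class $L$ is primitive of square $\ell$. For $\ell=-2$ take a smooth rational curve. For $\ell=0$ take a nodal fibre of an elliptic fibration with a section. For $\ell>0$ see [MM] and [H3, Ch. 13, Thm. 1.1]. The remark in §5 shows how to avoid this last case.

**(E) Hilbert schemes** ([Be], [Ma, §9]). For a K3 surface $S$, the Hilbert scheme (or Douady space) has $H^2(S^{[n]},\mathbb Z)=H^2(S,\mathbb Z)\oplus\mathbb Z\delta$. The first summand is pulled back from the symmetric product, and $-\delta$ is the first Chern class of the tautological bundle $\mathcal O^{[n]}$. So if $f:\mathbb P^1\to S^{[n]}$ is given by the family $Z\subset\mathbb P^1\times S$, then
$$\deg f^*x=\int_Z \mathrm{pr}_S^*x\quad\big(x\in H^2(S,\mathbb Z)\big),\qquad \deg f^*\delta=n-\chi(\mathcal O_Z).\tag{1}$$
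Markman's lattice is $H^2(S,\mathbb Z)\oplus U$. For a suitable isotropic basis $e,e'$ of $U$ with $(e,e')=1$, we have $\delta=e-(n-1)e'$, and the distinguished vector is $v_S=e+(n-1)e'$.

**(F) General facts on curves.**

- **(F1)** For a complex manifold $M$, the space $\operatorname{Hom}(\mathbb P^1,M)$ has tangent space $H^0(f^*T_M)$ at $f$, and dimension at least $\chi(f^*T_M)$ there. See [De, Ch. 2], and [Na] for the analytic case.
- **(F2)** *Bend-and-break* [De, Prop. 3.2]. Let $M$ be projective and $f:\mathbb P^1\to M$ nonconstant. Suppose the space of maps agreeing with $f$ at $0$ and $\infty$ has dimension at least $2$ at $f$. Then $f_*[\mathbb P^1]$ is a sum of two or more classes of rational curves, repetitions allowed.
- **(F3)** Consider a smooth proper family of Kähler manifolds over a small ball, and an integral homology class $\beta$. The locus where $\beta$ is the class of an effective $1$-cycle is a closed analytic subset. Indeed, for smoothly varying Kähler forms such cycles have locally bounded volume. Their cycle space is therefore proper over the ball by Bishop's theorem (see [Li, §1]), and Remmert's proper mapping theorem applies.

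## 3. Evaluation at two points

Call a rational curve *unbreakable* if its class is not a sum of two or more classes of rational curves.

**Lemma 1.** *Let $X$ be projective, and let $f:\mathbb P^1\to X$ be the normalization of an unbreakable rational curve. Then $\dim_f\operatorname{Hom}(\mathbb P^1,X)\le2n+1$.*

*Proof.* Let $M$ be an irreducible component through $f$, with its reduced structure, and consider
$$\mathrm{ev}:M\to X\times X,\qquad g\mapsto(g(0),g(\infty)).$$
All maps in $M$ have the same class, so by (F2) the fibres of $\mathrm{ev}$ have dimension at most $1$.

Let $\sigma$ be the symplectic form of $X$, and let $g\in M$. For $s,s'\in H^0(g^*T_X)$, the holomorphic function $\sigma(s,s')$ on $\mathbb P^1$ is constant. Thus
$$\sigma(s(0),s'(0))-\sigma(s(\infty),s'(\infty))=0.$$
So the image of $d\,\mathrm{ev}_g$ is isotropic for the symplectic form $\sigma\oplus(-\sigma)$ on a space of dimension $4n$. Hence $\mathrm{ev}$ has rank at most $2n$, and $\dim M\le2n+1$. ∎

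## 4. Persistent classes

Let $R\in\Lambda^\vee$ with $R^2<0$. The periods for which $R$ has type $(1,1)$ form the $20$-dimensional complex manifold $\Omega_R=\Omega\cap\mathbb P(R^\perp)$. This is the space of oriented positive planes in a real quadratic space of signature $(3,19)$, so it is connected.

Call $R$ *persistent* if every marked manifold with period in $\Omega_R$ carries an effective $1$-cycle whose class is a nonzero rational multiple of $R$. The multiple may have either sign. Persistence depends only on the line $\mathbb QR$.

**Proposition 2.** *Let $X$ be marked, and let $f:\mathbb P^1\to X$ have class $R$ with $R^2<0$. If $\dim_f\operatorname{Hom}(\mathbb P^1,X)\le2n+1$, then $R$ is persistent.*

*Proof.* Let $E\subset\Omega_R$ be the set of periods of marked manifolds that contain a curve. Let $V$ be the interior of $E$ in $\Omega_R$.

*Step 1: $V$ is nonempty.* Let $\mathcal X\to B$ be the Kuranishi family of $X$, where $B\subset\Omega$ is a ball. The bundle $f^*T_{\mathcal X}$ has degree $0$ and rank $2n+21$. By (F1), $\operatorname{Hom}(\mathbb P^1,\mathcal X)$ has an irreducible component $M$ through $f$ of dimension at least $2n+21$. Give $M$ its reduced structure.

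Every map in $M$ lands in a fibre and has class $R$. This gives a holomorphic map $p:M\to B\cap\Omega_R$. By hypothesis and semicontinuity, its fibres have dimension at most $2n+1$ near $f$. So $p$ has rank $20$ at a general point near $f$, and its image contains a nonempty open subset of $\Omega_R$.

*Step 2: every marked manifold with period in $E$ contains a curve.* By (A), it suffices to show that a bimeromorphic map $\psi:Y'\dashrightarrow Y$ is an isomorphism if $Y$ has no curves. Resolve $\psi$ by blowing up $Y'$. The fibres of the resolution over $Y'$ are connected and projective, so each maps to a point of $Y$. Thus $\psi$ is holomorphic. Both canonical bundles are trivial, so the Jacobian of $\psi$ is a nonzero constant. Hence $\psi$ is étale of degree one.

*Step 3: conclusion.* Let $Y$ be any marked manifold whose period $y$ lies in the closure $\overline V\subset\Omega_R$. Restrict its Kuranishi family to a small ball $D\subset\Omega_R$ about $y$. For $0\ne\beta\in\Lambda^\vee$, let $D_\beta\subset D$ be the locus where $\beta$ is effective. It is closed and analytic by (F3).

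By Step 2, the countably many sets $D_\beta$ cover the nonempty open set $V\cap D$. By Baire's theorem some $D_\beta$ has an interior point, and then $D_\beta=D$. This $\beta$ is orthogonal to all periods in $D$. These span $R^\perp$, so $\beta\in\mathbb QR$. Therefore a nonzero multiple of $R$ is effective on $Y$.

Moreover $D\subset E$, so $y\in V$. Every point of $\overline V$ is a period by (A), so $V$ is closed. By connectedness $V=\Omega_R$. The preceding paragraph therefore applies to every marked manifold with period in $\Omega_R$. ∎

## 5. Which classes are persistent

The lifts $a\in\widetilde\Lambda$ of a class $R\in\Lambda^\vee$ under $\theta^\vee$ differ by multiples of $v$, and satisfy
$$a^2=R^2+\frac{(a,v)^2}{2n-2}.\tag{2}$$
So lifts with $|(a,v)|\le n-1=v^2/2$ exist, and they are exactly the lifts of least square. Denote this least square, an even integer, by $\mu(R)$.

**Proposition 3.** *A primitive class $R\in\Lambda^\vee$ with $R^2<0$ is persistent if and only if $\mu(R)\ge-2$.*

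*Proof.* Choose a lift $a$ of least square and put $k=|(a,v)|\le n-1$. Take $(S,L)$ as in (D), with $L^2=a^2=\mu(R)$.

*Moving $R$ to $S^{[n]}$.* In the notation of (E), put $a_S=L+ke'$. Then $a_S^2=a^2$ and $(a_S,v_S)=k$. For a suitable sign, the pairs $a_S,v_S$ and $a,\pm v$ therefore have the same Gram matrix. Its determinant is $(2n-2)R^2\neq0$. Each pair spans a primitive sublattice, because $L$ and $R$ are primitive.

By (C), there is a marking of $S^{[n]}$ taking $v_S$ to $\pm v$ and $a_S$ to $a$. Under it, $R$ becomes the algebraic class $\theta^\vee(a_S)$, which is characterized by
$$(R,x)=L\cdot x\quad\big(x\in H^2(S,\mathbb Z)\big),\qquad (R,\delta)=k.\tag{3}$$
In particular, the period of $S^{[n]}$ lies in $\Omega_R$.

*The case $\mu(R)\le-4$.* Let $\Gamma\subset S^{[n]}$ be an irreducible curve. The subschemes parametrized by $\Gamma$ sweep out a compact analytic subset of $S$ of dimension at most one. This subset is finite, since $S$ has no curves. So $\Gamma$ maps to a point of the symmetric product, and its class is orthogonal to $H^2(S,\mathbb Z)$. By (3), no nonzero multiple of $R$ is effective on $S^{[n]}$. Thus $R$ is not persistent.

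*The case $\mu(R)\ge-2$.* Let $\nu:C\cong\mathbb P^1\to S$ be the normalization of the nodal curve of class $L$. It is an immersion. Put $d=k+1$, so that $1\le d\le n$.

Choose a map $\varphi:C\to\mathbb P^1$ of degree $d$ that separates the two preimages of each node. Then $(\varphi,\nu)$ embeds $C$ in $\mathbb P^1\times S$; call the image $Z_0$. Choose distinct points $x_1,\dots,x_{n-d}\in S\setminus\nu(C)$. The smooth curve
$$Z=Z_0\sqcup\bigsqcup_{i=1}^{n-d}\big(\mathbb P^1\times\{x_i\}\big)$$
is finite and flat of degree $n$ over $\mathbb P^1$, so it defines a map $f:\mathbb P^1\to S^{[n]}$. The cycle $Z$ pushes forward to $L$ on $S$, and $n-\chi(\mathcal O_Z)=d-1=k$. By (1) and (3), $f$ has class $R$.

By the universal property of $S^{[n]}$, deforming $f$ is the same as deforming $Z$ in $\mathbb P^1\times S$. So the tangent space to $\operatorname{Hom}(\mathbb P^1,S^{[n]})$ at $f$ is $H^0(N_Z)$, where $N_Z$ is the normal bundle. Each $\mathbb P^1\times\{x_i\}$ has normal bundle $\mathcal O^{\oplus2}$. For $Z_0$, projection to $S$ gives
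$$0\to\varphi^*T_{\mathbb P^1}\to N_{Z_0}\to\nu^*T_S/T_C\to0.\tag{4}$$
The outer terms are $\mathcal O(2d)$ and $\mathcal O(-2)$. Hence
$$h^0(N_Z)=(2d+1)+2(n-d)=2n+1,$$
and $R$ is persistent by Proposition 2. ∎

**Remark.** The nodal curves of positive square in (D) serve only to make the proof uniform. Suppose $a^2=2g-2>0$. Then (2) and $R^2<0$ give $2g-2<k/2$, so $d=k+1-g$ satisfies $2g\le d\le n$. One may then take for $C$ a smooth curve of genus $g$ with primitive class on a K3 surface, and for $\varphi$ any map of degree $d$. Such a map exists because $d\ge2g$. Again $n-\chi(\mathcal O_Z)=d+g-1=k$, and (4) gives $h^0(N_{Z_0})\le(2d+1-g)+g=2d+1$.

## 6. Proof of the Theorem

Choose a marking of the polarized manifold $(X,h)$. Since $v$ is algebraic, so is every lift of an algebraic class. Hence
$$W=\{R\in H_2(X,\mathbb Z)_{\rm alg}:\mu(R)\ge-2,\ (h,R)>0\}.$$
Let $K$ be the convex cone generated by $P$ and $W$.

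*$K$ is contained in $\overline{NE}(X)$.* The nef cone lies in $P$, so by duality $P\subset\overline{NE}(X)$. Let $R\in W\setminus P$, so that $R^2<0$. Write $R=mR_0$ with $R_0$ primitive and $m\ge1$. Multiplying a lift of $R_0$ by $m$ gives a lift of $R$, so
$$m^2\mu(R_0)\ge\mu(R)\ge-2.$$
Thus $\mu(R_0)\ge-2$. By Proposition 3, a nonzero multiple of $R$ is effective on $X$. The multiple is positive because $(h,R)>0$.

*$K$ contains the class of every rational curve.* By induction on the $h$-degree, we may assume that the curve is unbreakable. If its class has nonnegative square, it lies in $P$. Otherwise, write the class as $mR_0$ with $R_0$ primitive and $m\ge1$. By Lemma 1 and Proposition 2, $R_0$ is persistent. By Proposition 3, $R_0\in W$.

*$K$ is closed.* By (2), every $R\in W$ satisfies $R^2\ge-(n+3)/2$. Since $h^\perp\subset N$ is negative definite, only finitely many $R\in W$ have $(h,R)$ below a given bound. It follows that the points $R/(h,R)$ form a bounded set whose accumulation points have nonnegative square. Together with $\{x\in P:(h,x)=1\}$, they form a compact subset of the hyperplane $(h,x)=1$. Its convex hull is compact, and $K$ is the cone over that hull.

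Finally, let $\alpha$ lie in the dual cone $K^\vee$. Then $\alpha\in P^\vee=P$, and $\alpha$ is nonnegative on every rational curve. By (B), $\alpha$ is nef. Dualizing gives
$$\overline{NE}(X)\subset K^{\vee\vee}=K.$$
Hence $\overline{NE}(X)=K$. ∎
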